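\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\tx}{\triangleright}
\newcommand{\td}{\triangleleft}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1} --- }{\nolinebreak\hfill$\blacksquare$\medbreak}

\title{First integrals for non linear hyperbolic equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Harrivel and H\'elein proved that a Klein--Gordon equation with an analytic nonlinearity has first integrals given by a time ordered exponential, as long as a scalar majorant equation has not blown up. We give a short proof of their theorem, with the same majorant and the same range of validity. It rests on one inequality, obtained from Taylor's formula for a function with nonnegative derivatives. Used once, this inequality shows that the series converges. Used a second time, it shows that its sum is conserved.
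\end{abstract}

If $u$ and $\varphi$ are two solutions of the linear Klein--Gordon equation
\begin{equation}\label{kg}
\square u+m^2u=0\qquad\hbox{on }\R\times\R^n,
\end{equation}
then the quantity
\[
I^\varphi_t[u]:=\int_{\R^n}\left(u\,\partial_t\varphi-\partial_tu\,\varphi\right)|_{x^0=t}\,d\vec{x}
\]
takes the same value at all times. This is no longer true when $u$ solves the \emph{non linear} equation
\begin{equation}\label{kgnl}
\square u+m^2u+W(u,\nabla u)=0,
\end{equation}
where $\nabla u$ is the space-time gradient. One may however try to recover $I_0^\varphi[u]$ from the Cauchy data $[u]_t:=(u(t,\cdot),\partial_tu(t,\cdot))$ at a later time, by a power series
\begin{equation}\label{series}
\mathcal{F}_t^\varphi[u]_t=\sum_{p=1}^\infty\mathcal{F}^\varphi_{t,p}[u]_t^{\otimes p}.
\end{equation}
Harrivel \cite{harrivel} did so for $W=u^2$, by means of planar binary trees. For a general analytic $W$, Harrivel and H\'elein \cite{HH} obtained the series from the generating function
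\begin{equation}\label{magic}
\mathcal{F}_t^\varphi[u]_t:=\langle[u]_t|\;T\exp\left(-\int_{0<z^0<t}W(\phi^\tx(z),\nabla\phi^\tx(z))\,\phi^\td(z)\,dz\right)|f_\varphi\rangle,
\end{equation}
whose meaning is recalled in Section \ref{fock}.

Let $H:=H^{s+1}(\R^n)\times H^s(\R^n)$, with its Hilbert norm $\|\cdot\|$, and set $\|[u]_t\|_{s+1}:=\|u(t,\cdot)\|_{H^{s+1}}+\|\partial_tu(t,\cdot)\|_{H^s}$. We write $e^{tX}$ for the flow of the scalar equation $y'=X(y)$. The main theorem of \cite{HH} is the following.

\begin{theo}\label{main}
Let $W:\R\times\R^{n+1}\longrightarrow\R$ be entire and let $s>n/2$. There is an entire function $X(z)=\sum_qX_qz^q$, with all $X_q\geq0$, which depends only on $W$ and $s$ and has the following property. Let $\underline{t}<0<\overline{t}$ and let $u\in\mathcal{C}^0((\underline{t},\overline{t}),H^{s+1})\cap\mathcal{C}^1((\underline{t},\overline{t}),H^s)$ be a weak solution of (\ref{kgnl}) such that
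\begin{equation}\label{hyp}
\sup_{0\leq t<\overline{t}}e^{tX}\left(\|[u]_t\|_{s+1}\right)<+\infty.
\end{equation}
Let $\varphi\in\mathcal{C}^0(\R,H^{-s})\cap\mathcal{C}^1(\R,H^{-s-1})$ be a weak solution of (\ref{kg}). Then, for each $t\in[0,\overline{t})$, formula (\ref{magic}) defines a series of the form (\ref{series}) whose coefficients are continuous multilinear forms on $H$. Its sum is a continuous functional on the open ball
\[
B_t:=\{a\in H\ |\ e^{tX}(\|a\|)<+\infty\},
\]
which contains $[u]_t$, and
\[
\mathcal{F}_t^\varphi[u]_t=I_0^\varphi[u].
\]
\end{theo}

The ball $B_t$ is left implicit in the statement of \cite[Theorem 0.1]{HH}, but it is the domain obtained there. In general the series does not converge on the whole of $H$ (Remark \ref{ball}).

Our proof is organized around the operator $Lh:=Xh'$ and the inequality
\[
\sum_{k=0}^\infty\frac{t^k}{k!}\,(L^kh)(r)\leq h\left(e^{tX}(r)\right),
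\]
valid for any entire function $h$ with nonnegative coefficients. The left hand side majorizes (\ref{magic}) term by term, which gives the convergence. Next, the error $\rho_N$ made by keeping $N$ terms of (\ref{magic}) is an explicit integral. We do not estimate a single $\rho_N$ but the sum of all of them: the same inequality, with $Lh$ in place of $h$, gives $\sum_N|\rho_N|<+\infty$. Hence $\rho_N\to0$, and this is the conservation law.\\

Section \ref{fock} spells out formula (\ref{magic}), and Section \ref{setting} turns (\ref{kgnl}) into an ordinary differential equation with a majorant. Convergence is proved in Section \ref{texp} and conservation in Section \ref{conserved}. Section \ref{general} deals with systems and non local nonlinearities. Two textbook facts are proved in the Appendix, so that no result of \cite{HH} is assumed.\\

Some comments on earlier work. The majorant $X$, the term by term bound of Lemma \ref{derivation} and the estimate of Theorem \ref{convergence} come from \cite{HH}. There the bound is summed by extending the flow of $X$ to complex times and complex initial points. Conservation is then proved by differentiating in time the two exponentials in (\ref{magic}), viewed as operators on a scale of Banach spaces. Neither step is needed here. H\'elein \cite{helein} later extended the theory to other dispersive equations, again by constructing the time ordered exponential as an operator between spaces of analytic functionals. We borrow from him the formulation (\ref{ode}) of the dynamics.

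Expanding a function along a trajectory by repeated integration, with an integral remainder, is the starting point of the chronological calculus of Agrachev and Gamkrelidze \cite{AG}. For analytic vector fields in finite dimension the resulting series is known to converge under a smallness condition; see \cite[Section 5.1.3 of the arXiv version]{BLM}. Related remainders occur in Carleman linearization \cite{FP,BC}. In particular, for quadratic systems, Forets and Pouly \cite{FP} reach the blow-up time of a scalar majorant by a computation with generating functions. The positivity argument of Lemma \ref{taylor} is the elementary part of Bernstein's theory of absolutely monotone functions \cite{bernstein}. The contribution of the present note is the observation that this argument, combined with the summation of the remainders, yields the whole of Theorem \ref{main}.\\

\noindent\textbf{Notations} --- The dimension $n$ and the mass $m>0$ are fixed. We set $\square:=\partial_t^2-\Delta$, $\epsilon:=\sqrt{m^2-\Delta}$ and $\|a\|_{H^s}:=\|\epsilon^sa\|_{L^2}$. A function is \emph{entire} if it is everywhere the sum of its absolutely convergent Taylor series at $0$. For $t,r\geq0$, we put $e^{tX}(r):=+\infty$ if the solution of $y'=X(y)$, $y(0)=r$ does not exist on $[0,t]$. This quantity is nondecreasing in $r$, and the condition $e^{tX}(r)<+\infty$ is open in $r$. Lastly $\Sigma_k(t):=\{0<\tau_1<\cdots<\tau_k<t\}$ is a simplex of volume $t^k/k!$.

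\section{The generating function in the classical Fock space}\label{fock}

This section only translates the definitions of \cite{HH}. We identify a solution of (\ref{kg}) with its Cauchy data $a=(a_0,a_1)\in H$ at time $0$. Its data at time $\tau$ are then
\[
S_\tau a:=\left(\cos(\tau\epsilon)a_0+\epsilon^{-1}\sin(\tau\epsilon)a_1,\ -\epsilon\sin(\tau\epsilon)a_0+\cos(\tau\epsilon)a_1\right).
\]
The $S_\tau$ form a group of isometries of $H$, and $(\tau,a)\longmapsto S_\tau a$ is continuous. We set $\mathcal{V}(a):=W(a_0,a_1,\vec{\nabla}a_0)$ and
\begin{equation}\label{defV}
V_\tau(a):=S_{-\tau}\left(0,\mathcal{V}(S_\tau a)\right),\qquad v(\tau):=S_{-\tau}[u]_\tau.
\end{equation}

The Fock space consists of power series on $H$. The vector $|0\rangle$ is the constant $1$ and $\langle0|$ is the evaluation at the origin. The operator $\phi^\tx(x)$ multiplies by the value at $x$ of the linear solution. The operator $\phi^\td(y)$ differentiates in the direction $x\longmapsto G(y-x)$, where $G(t,\cdot)$ is the kernel of $\epsilon^{-1}\sin(t\epsilon)$, and is used only after integration in space. Thus $\int_{y^0=\tau}J\phi^\td\,d\vec{y}$ and $\int_{y^0=\tau}K\partial_t\phi^\td\,d\vec{y}$ are the derivatives along the solutions $\epsilon^{-1}\sin((\tau-x^0)\epsilon)J$ and $\cos((\tau-x^0)\epsilon)K$, whose data at time $\tau$ are $(0,-J)$ and $(K,0)$. The three factors in (\ref{magic}) are therefore as follows.
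\begin{itemize}
\item The vector $|f_\varphi\rangle$ is the linear form $f_\varphi(a):=\int_{\R^n}(a_0\,\partial_t\varphi-a_1\varphi)|_{x^0=0}\,d\vec{x}$. It is continuous on $H$ because $[\varphi]_0\in H^{-s}\times H^{-s-1}$.
\item The operator $-\int_{z^0=\tau}W(\phi^\tx,\nabla\phi^\tx)\phi^\td\,d\vec{z}$ is the derivative along $V_\tau$:
\begin{equation}\label{defD}
(D_\tau g)(a):=dg(a)\,V_\tau(a).
\end{equation}
\item By definition $\langle[u]_t|=\langle0|\exp\U$, where $\U:=\int_{y^0=t}(u\,\partial_t\phi^\td-\partial_tu\,\phi^\td)\,d\vec{y}$ is the derivative along the constant vector $v(t)$. Hence $\langle[u]_t|g\rangle=\sum_p(\U^pg)(0)/p!=g(v(t))$ for any power series $g$ which converges at $v(t)$.
\end{itemize}
The time ordered exponential, applied to a function $f$, is the series
\begin{equation}\label{defF}
F_t:=\sum_{k=0}^\infty F_t^k,\qquad F_t^0:=f,\qquad F_t^k(a):=\int_{\Sigma_k(t)}(D_{\tau_k}\cdots D_{\tau_1}f)(a)\,d\tau_1\cdots d\tau_k.
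\end{equation}
So (\ref{magic}) means that $\mathcal{F}_t^\varphi[u]_t=F_t(v(t))$ with $f=f_\varphi$, that is, $\mathcal{F}_t^\varphi=F_t\circ S_{-t}$.

\section{The analytic setting}\label{setting}

\subsection{Majorants}
Let $E$ be a real Banach space.
\begin{defi}
A \textbf{majorant} is an entire function $h(z)=\sum_ph_pz^p$ with all $h_p\geq0$. For a map $g$ from $E$ to a Banach space, we write $g\ll h$ if $g(a)=\sum_pg_p(a,\dots,a)$, where each $g_p$ is a symmetric $p$-linear map of norm $\|g_p\|\leq h_p$.
\end{defi}
Symmetry never has to be checked, since symmetrizing $g_p$ preserves $g_p(a,\dots,a)$ and does not increase the norm. If $g\ll h$, then $\|g(a)\|\leq h(\|a\|)$. Moreover $g$ is $\mathcal{C}^1$ and $dg(a)\,b=\sum_pp\,g_p(b,a,\dots,a)$, because the series and its termwise differential converge uniformly on bounded sets.

\begin{defi}
A family of vector fields $V_\tau:E\longrightarrow E$ is \textbf{controlled} by the majorant $X$ if $V_\tau\ll X$ for all $\tau$ and if each coefficient $V_{\tau,q}(a_1,\dots,a_q)$ is continuous in $(\tau,a_1,\dots,a_q)$.
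\end{defi}

\subsection{The vector field of the equation}
\begin{lemm}\label{reduction}
Let $W$ be entire with $W(0)=0$, and let $s>n/2$. Then the family $V_\tau$ in (\ref{defV}) is controlled by a majorant $X$ which depends only on $W$ and $s$, and $X(0)=0$. If $u\in\mathcal{C}^0((\underline{t},\overline{t}),H^{s+1})\cap\mathcal{C}^1((\underline{t},\overline{t}),H^s)$ solves (\ref{kgnl}), then $v$ is $\mathcal{C}^1$ with values in $H$ and
\begin{equation}\label{ode}
v'(\tau)=-V_\tau(v(\tau)).
\end{equation}
\end{lemm}
\begin{proof}
Write $W(y)=\sum_{|\alpha|\geq1}c_\alpha y^\alpha$. The linear maps which send $a$ to $a_0$, $a_1$ or $\partial_ja_0$ have norm at most $\mu:=\max(1,1/m)$ from $H$ to $H^s$. By Lemma \ref{algebra}, the terms of degree $q$ in $W$ define a symmetric $q$-linear map $\mathcal{V}_q:H^q\longrightarrow H^s$ with
\[
X_q:=\|\mathcal{V}_q\|\leq C^{q-1}\mu^q\sum_{|\alpha|=q}|c_\alpha|.
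\]
Hence $X(z):=\sum_{q\geq1}X_qz^q$ is entire. The series $\sum_q\mathcal{V}_q(a,\dots,a)$ converges in $H^s$, so also uniformly, and its sum is $\mathcal{V}(a)$. Thus $\mathcal{V}\ll X$. Since the $S_\tau$ are isometries and $S_\tau a$ is continuous in $(\tau,a)$, the family $V_\tau$ is controlled by $X$. Equation (\ref{ode}) is Lemma \ref{duhamel} with $J(\tau)=\mathcal{V}([u]_\tau)$.
\end{proof}

\begin{rema}\label{zero}
The condition $W(0)=0$ holds as soon as there is a solution $u$ in the above class. Indeed $u$ and, by the preceding proof, $W(u,\nabla u)-W(0)$ are continuous in time with values in $L^2$. Test (\ref{kgnl}) against $\chi(t,\vec{x}-\vec{y})$, where $\chi$ is a test function of integral $1$, and let $|\vec{y}|\to\infty$. In the limit only $W(0)$ remains.
\end{rema}

\section{Convergence of the time ordered exponential}\label{texp}

In Theorems \ref{convergence} and \ref{conservation}, $E$ is any real Banach space, $V_\tau$ is any family controlled by a majorant $X$, and $f:E\longrightarrow\R$ satisfies $f\ll h$ for some majorant $h$. We define $D_\tau$ and $F_t^k$ by (\ref{defD}) and (\ref{defF}). Note that $Lh=Xh'$ is again a majorant.

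\begin{theo}\label{convergence}
Each $F_t^k$ is a power series on $E$. Whenever $e^{tX}(r)<+\infty$, the coefficients $F^k_{t,p}$ of these series satisfy
\begin{equation}\label{estimate}
\sum_{k=0}^\infty\sum_{p=0}^\infty\|F^k_{t,p}\|\,r^p\leq h\left(e^{tX}(r)\right).
\end{equation}
Hence, on the open ball $\{a\in E\ |\ e^{tX}(\|a\|)<+\infty\}$, the function $F_t$ is continuous and is the sum of the power series with coefficients $\sum_kF^k_{t,p}$.
\end{theo}

\noindent\emph{Step 1} --- We majorize each term.
\begin{lemm}\label{derivation}
If $g:E\longrightarrow\R$ and $g\ll h$, then $D_\tau g\ll Lh$.
\end{lemm}
\begin{proof}
We have $(D_\tau g)(a)=\sum_{p\geq1,\,q\geq0}p\,g_p(V_{\tau,q}(a,\dots,a),a,\dots,a)$. The term of index $(p,q)$ comes from a $(p+q-1)$-linear form of norm at most $p\,h_pX_q$, and $\sum_{p,q}p\,h_pX_qz^{p+q-1}=(Lh)(z)$.
\end{proof}

\noindent By induction,
\begin{equation}\label{iterated}
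D_{\tau_k}\cdots D_{\tau_1}f\ll L^kh.
\end{equation}
Each coefficient of the left hand side is a finite sum of compositions of the $f_p$ and the $V_{\tau_j,q}$, so it is jointly continuous in the times and in its arguments. By (\ref{iterated}) the series converges uniformly in the times and in bounded $a$. Its sum is therefore jointly continuous as well, and it can be integrated over $\Sigma_k(t)$ term by term. This gives
\begin{equation}\label{term}
F_t^k\ll\frac{t^k}{k!}\,L^kh.
\end{equation}

\noindent\emph{Step 2} --- We sum the majorants.
\begin{lemm}\label{taylor}
For any majorant $h$ and any $t,r\geq0$ such that $e^{tX}(r)<+\infty$,
\[
\sum_{k=0}^\infty\frac{t^k}{k!}\,(L^kh)(r)\leq h\left(e^{tX}(r)\right).
\]
\end{lemm}
\begin{proof}
Let $y(\sigma):=h(e^{\sigma X}(r))$ for $\sigma\in[0,t]$. By the chain rule $y^{(k)}(\sigma)=(L^kh)(e^{\sigma X}(r))$, which is nonnegative for every $k$. So the remainder in Taylor's formula is nonnegative, and $\sum_{k\leq N}t^ky^{(k)}(0)/k!\leq y(t)$ for every $N$.
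\end{proof}

\noindent Estimate (\ref{estimate}) follows from (\ref{term}) and Lemma \ref{taylor}. It shows that the double series converges normally on $\{\|a\|\leq r\}$, which proves Theorem \ref{convergence}.\hfill$\blacksquare$

\section{Conserved quantities}\label{conserved}

\begin{theo}\label{conservation}
Let $v\in\mathcal{C}^1([0,t],E)$ be a solution of (\ref{ode}) such that
\[
R:=\sup_{0\leq\tau\leq t}e^{\tau X}(\|v(\tau)\|)<+\infty.
\]
Then $F_t(v(t))=f(v(0))$.
\end{theo}
\begin{proof}
For any $\mathcal{C}^1$ function $g$ on $E$ and any $\sigma\in[0,t]$, equation (\ref{ode}) gives
\begin{equation}\label{ftc}
g(v(\sigma))=g(v(t))+\int_\sigma^t(D_\tau g)(v(\tau))\,d\tau.
\end{equation}
Set $\rho_0:=f(v(0))$ and, for $k\geq1$,
\[
\rho_k:=\int_{\Sigma_k(t)}(D_{\tau_k}\cdots D_{\tau_1}f)(v(\tau_k))\,d\tau_1\cdots d\tau_k.
\]
Apply (\ref{ftc}) with $g=D_{\tau_k}\cdots D_{\tau_1}f$ and $\sigma=\tau_k$, and integrate over $\Sigma_k(t)$ (for $k=0$, take $g=f$ and $\sigma=0$). We get $\rho_k=F_t^k(v(t))+\rho_{k+1}$, and therefore
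\[
f(v(0))=\sum_{k<N}F_t^k(v(t))+\rho_N.
\]
In $\rho_{k+1}$, once the last time $\tau_{k+1}=\tau$ is fixed, the other times range over $\Sigma_k(\tau)$. So (\ref{iterated}) gives
\[
|\rho_{k+1}|\leq\int_0^t\frac{\tau^k}{k!}\,\big(L^k(Lh)\big)(\|v(\tau)\|)\,d\tau.
\]
Sum over $k$ and apply Lemma \ref{taylor} to the majorant $Lh$ under the integral sign:
\[
\sum_{k=0}^\infty|\rho_{k+1}|\leq\int_0^t(Lh)\left(e^{\tau X}(\|v(\tau)\|)\right)d\tau\leq t\,(Lh)(R)<+\infty.
\]
Hence $\rho_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{zero} there is nothing to prove unless $W(0)=0$. Take $E=H$, the majorant $X$ of Lemma \ref{reduction}, $f=f_\varphi$ and $h(z)=\|f_\varphi\|z$. By Section \ref{fock}, the functional (\ref{magic}) is $\mathcal{F}_t^\varphi=F_t\circ S_{-t}$. Since $S_{-t}$ is an isometry, Theorem \ref{convergence} shows that it is continuous on $B_t$ and is there the sum of a power series with continuous coefficients. This series has no constant term, by (\ref{term}) and because $h(0)=X(0)=0$. So it has the form (\ref{series}).

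We have $\|v(\tau)\|=\|[u]_\tau\|\leq\|[u]_\tau\|_{s+1}$. Hence (\ref{hyp}) implies both that $[u]_t\in B_t$ and that Theorem \ref{conservation} applies on $[0,t]$. We conclude that
\[
\mathcal{F}_t^\varphi[u]_t=F_t(v(t))=f_\varphi(v(0))=I_0^\varphi[u].
\]
\end{proof}

The next two remarks are not part of the proof.

\begin{rema}
Hypothesis (\ref{hyp}) can be weakened: the identity at time $t$ holds as soon as $[u]_t\in B_t$. Indeed $y(\tau):=\|v(t)\|+\int_\tau^tX(\|v(\sigma)\|)\,d\sigma$ satisfies $\|v\|\leq y$ and $-y'\leq X(y)$. The comparison principle for scalar equations gives $\|v(\tau)\|\leq e^{(t-\tau)X}(\|v(t)\|)$, so that $R=e^{tX}(\|v(t)\|)$.
\end{rema}

\begin{rema}\label{ball}
Nirenberg's classical example shows that $B_t$ cannot be replaced by $H$. Take $W=(\partial_tu)^2-|\vec{\nabla}u|^2-m^2u$, so that (\ref{kgnl}) reads $\square e^u=0$, and take $[\varphi]_0=(0,\delta_0)$, so that $I_0^\varphi[u]=u(0,0)$. Fix $t>0$ and $\chi\in\mathcal{C}_0^\infty(\R^n)$ equal to $1$ near $\{|\vec{x}|\leq t\}$. The solution of $\square w=0$ with $[w]_t=(0,\chi)$ satisfies $w(0,0)=-t$. For small $\lambda$, Theorem \ref{main} applies to $u=\log(1+\lambda w)$ on $(-1,t+1)$ and gives $\mathcal{F}_t^\varphi(0,\lambda\chi)=\log(1-\lambda t)$. The series therefore diverges at $(0,\lambda\chi)$ when $|\lambda|>1/t$.
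\end{rema}

\section{Generalization to systems and non local equations}\label{general}

For a system with unknown $u:\R\times\R^n\longrightarrow\R^d$, take $H$ to be the space of $\R^d$-valued Cauchy data and bound $\mathcal{V}_q$ component by component in Lemma \ref{reduction}. Sections \ref{texp} and \ref{conserved} then apply as they stand.

These two sections also remain valid when $X$ and $h$ converge only on an interval $[0,r_0)$. It suffices to work on the ball of radius $r_0$ and to replace the conditions $e^{tX}(r)<+\infty$ and $R<+\infty$ by $e^{tX}(r)<r_0$ and $R<r_0$. Since Lemma \ref{duhamel} holds for every $s\in\R$, this covers the equation $\square u+m^2u+\mathcal{V}([u]_t)=0$ for any power series $\mathcal{V}$ from $H$ to $H^s$ such that $X(z)=\sum_q\|\mathcal{V}_q\|z^q$ has a positive radius of convergence. One obtains in this way the more general statement \cite[Theorem 4.1]{HH} for $t\geq0$.

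\appendix
\section{Appendix}

\subsection{Products in $H^s(\R^n)$}
\begin{lemm}\label{algebra}
If $s>n/2$, there is a constant $C$ such that $\|a\|_{L^\infty}\leq C\|a\|_{H^s}$ and $\|ab\|_{H^s}\leq C\|a\|_{H^s}\|b\|_{H^s}$.
\end{lemm}
\begin{proof}
Let $\epsilon(\xi):=\sqrt{m^2+|\xi|^2}$. Since $\epsilon(\xi)^{-s}$ is square integrable, the Cauchy--Schwarz inequality bounds $\|\widehat{a}\|_{L^1}$, and hence $\|a\|_{L^\infty}$, by a multiple of $\|a\|_{H^s}$. Next $\epsilon(\xi)^s\leq2^s(\epsilon(\xi-\eta)^s+\epsilon(\eta)^s)$. By Young's inequality for $\widehat{a}*\widehat{b}$, the norm $\|ab\|_{H^s}$ is thus at most a multiple of $\|a\|_{H^s}\|\widehat{b}\|_{L^1}+\|\widehat{a}\|_{L^1}\|b\|_{H^s}$.
\end{proof}

\subsection{Duhamel's formula}
\begin{lemm}\label{duhamel}
Let $s\in\R$ and let $I$ be an open interval. Suppose that $u\in\mathcal{C}^0(I,H^{s+1})\cap\mathcal{C}^1(I,H^s)$ solves $\square u+m^2u=-J$ in the sense of distributions, with $J\in\mathcal{C}^0(I,H^s)$. Then $v(\tau)=S_{-\tau}[u]_\tau$ belongs to $\mathcal{C}^1(I,H)$ and $v'(\tau)=-S_{-\tau}(0,J(\tau))$.
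\end{lemm}
\begin{proof}
Let $H^-:=H^s\times H^{s-1}$ and $A(a_0,a_1):=(a_1,-\epsilon^2a_0)$. By the equation, $\tau\longmapsto[u]_\tau$ is $\mathcal{C}^1$ with values in $H^-$, with derivative $A[u]_\tau-(0,J(\tau))$. The $S_\tau$ also form a strongly continuous group of isometries of $H^-$. For $a\in H$, dominated convergence in the Fourier variable gives $\frac{d}{d\tau}S_\tau a=S_\tau Aa$ in $H^-$. The product rule now yields $v'(\tau)=-S_{-\tau}(0,J(\tau))$ in $H^-$. The right hand side is continuous with values in $H$, so integrating this identity shows that it holds in $H$.
\end{proof}

\end{document}
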